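\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Sharp local time decay]{Sharp local time decay for fractional Schr\"odinger operators with slowly decaying repulsive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

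\begin{document}

\begin{abstract}
We study $P=p_0(D)+V(x)$, where $V$ is positive, repulsive at infinity and of size $|x|^{-\mu}$, and $p_0$ may be singular at the origin. This includes $(-\Delta)^m+V$ for every real $m>0$ and $0<\mu<2m$. We find the optimal decay rate of $e^{-itP}$ for every polynomial weight, and the exact range of weights for which a power of the resolvent is bounded up to zero energy. Embedded eigenvalues are allowed. For non-integer $m$ the local decay is of order $t^{-(n+4m)/\mu}$, and we compute its leading term. Decay faster than every power occurs if and only if $p_0$ is smooth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

This paper concerns the large time behavior of $e^{-itP}$ on $\re^n$, $n\geq1$, for operators modeled on
\begin{align}\label{model}
P=(-\Delta)^m+c\jap{x}^{-\mu},\qquad m>0,\quad c>0,\quad 0<\mu<2m.
\end{align}
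Away from zero energy, Schr\"odinger propagators with long-range potentials decay like $t^{-s}$ between the weights $\jap{x}^{-s}$ (see \cite{Is}). The contribution of zero energy depends on the size and the sign of the potential.

\begin{itemize}
\item (Rapidly decaying potentials) The generic local decay is that of the free operator. See \cite{JK} for $m=1$, \cite{FSWY} for higher orders, and \cite{EGG} for dispersive estimates with fractional $m$.
\item (Critical potentials, $\mu=2m$) The rate depends on the coupling constant. For the fractional heat kernel see \cite{JW}.
\item (Slowly decaying attractive potentials) For $m=1$ see \cite{Y,FS} and the recent papers \cite{IT,HT}.
\item (Slowly decaying repulsive potentials) For $m=1$, Yafaev \cite{Y} and Nakamura \cite{N} proved local decay faster than every power of $t$. Wang \cite{W} obtained sub-exponential decay under analyticity assumptions.
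\end{itemize}

The closest work to ours is that of Taira \cite{T}. He extended Nakamura's theorem to $p_0(D)+V$, assuming that $p_0$ is smooth and that there are no eigenvalues. For \eqref{model}, smoothness means that $m$ is an integer. The case of non-integer $m$ is the first of the open problems in \cite[\S1.5]{T}, and we know of no later result on it.

We solve this problem with optimal exponents. The answer differs from the smooth case, because the convolution kernel of $(-\Delta)^m$ has a polynomial tail which carries waves across the classically forbidden region. We also obtain the endpoint estimates for smooth symbols, and we remove the assumption on eigenvalues.

\subsection{Main theorem}

\begin{ass}\label{assp}
The function $p_0\in C(\re^n)\cap C^\infty(\re^n\setminus\{0\})$ satisfies, for some real numbers $k,m>0$,
\begin{gather*}
p_0(\xi)\sim|\xi|^{2k}\ \ (|\xi|\leq1),\qquad p_0(\xi)\sim|\xi|^{2m}\ \ (|\xi|\geq1),\\
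|\pa^\alpha p_0(\xi)|\leq C_\alpha|\xi|^{-|\alpha|}p_0(\xi),\qquad \xi\cdot\pa p_0(\xi)\gtrsim p_0(\xi)\qquad(\xi\neq0).
\end{gather*}
\end{ass}

\begin{ass}\label{assV}
The function $V\in C^\infty(\re^n;\re)$ satisfies, for some $0<\mu<2k$ and $R_0>0$,
\begin{align*}
|\pa^\alpha V|\leq C_\alpha\jap{x}^{-\mu-|\alpha|},\qquad V\gtrsim\jap{x}^{-\mu},\qquad -x\cdot\pa V\gtrsim\jap{x}^{-\mu}\ \text{ for }|x|>R_0.
\end{align*}
\end{ass}

Assumption \ref{assV} is the one in \cite{T}, and the symbols of \cite{T} are the smooth ones in Assumption \ref{assp}. Both assumptions are in force throughout. The operator $P=p_0(D)+V$ is self-adjoint on $H^{2m}(\re^n)$ and has spectrum $[0,\infty)$. Let $\Pi$ be the projection onto the orthogonal complement of its eigenfunctions. We shall see that $I-\Pi$ has finite rank. If $x\cdot\pa V\leq0$ everywhere, then $\Pi=I$ by the virial theorem.

Let $K$ be the convolution kernel of $p_0(D)$. It is smooth outside the origin. We call a number $\sigma\geq2k$ \emph{admissible} if
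\begin{align}\label{Kbound}
|\pa^\alpha K(x)|\leq C_\alpha|x|^{-n-\sigma-|\alpha|}\qquad(|x|\geq1).
\end{align}
A dyadic decomposition of $p_0$ shows that $\sigma=2k$ is always admissible. All $\sigma\geq 2k$ are admissible if and only if $p_0\in C^\infty(\re^n)$, and in that case we also call $\sigma=\infty$ admissible. An admissible $\sigma$ is \emph{exact} if $\sigma=\infty$, or if
\begin{align*}
K_0(\omega)=\lim_{r\to\infty}r^{n+\sigma}K(r\omega),\qquad\omega\in\mathbb{S}^{n-1},
\end{align*}
exists and does not vanish identically. We call $V$ \emph{asymptotically homogeneous} if $V_0(\omega)=\lim_{r\to\infty}r^\mu V(r\omega)$ exists. Both limits are automatically uniform in $\omega$.

\begin{example}
For $p_0=|\xi|^{2m}$ with $m\notin\Z$, the value $\sigma=2m$ is exact, and $K_0$ is the constant $4^m\pi^{-n/2}\Gamma(m+\frac n2)/\Gamma(-m)$. For $p_0=|\xi|^{2m}$ with $m\in\Z_{\geq1}$, and for $p_0=\jap{\xi}^{2m}-1$, the value $\sigma=\infty$ is exact.
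\end{example}

Set
\begin{align*}
\delta=1-\frac{\mu}{2k}\in(0,1),\qquad\nu=\mu+\delta,\qquad s_0=\frac n2+\sigma,\qquad\beta=\frac{2s_0}{\mu}.
\end{align*}
For $s>0$ and $t\geq2$ define
\begin{gather*}
\rho(s)=\min\Big\{s,\ \frac{2s}{\nu},\ \frac{s+s_0}{\nu},\ \beta\Big\},\qquad a(s)=\rho(s)\max\Big\{0,\frac1{2m}-1\Big\},\\
\Theta_s(t)=\begin{cases}t^{-s}\sqrt{\log t}&\text{if }\rho(s)=s=(s+s_0)/\nu,\\ t^{-\rho(s)}&\text{otherwise,}\end{cases}\\
\mathcal U(t)=\jap{x}^{-s}\jap{P}^{-a}e^{-itP}\Pi\jap{x}^{-s}\qquad(a\geq0).
\end{gather*}
Note that $a(s)=0$ for $m\geq\frac12$. Negative times are covered by $\mathcal U(-t)=\mathcal U(t)^*$. Lemma \ref{riesz} below constructs a nonzero solution $\varphi$ of $P\varphi=1$, characterized by $(\varphi,f)=\lim_{\la\searrow0}\int(P+\la)^{-1}f\,dx$.

\begin{thm}\label{main}
Let $\sigma$ be admissible.

\noindent$(i)$ $($Powers of the resolvent$)$ Let $N\in\Z_{\geq1}$ and $\gamma>0$ satisfy
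\begin{align}\label{cond}
\gamma>N-\frac12,\qquad2\gamma\geq\nu N,\qquad\gamma+s_0\geq\nu N-\frac\delta2,\qquad N<\beta.
\end{align}
Then
\begin{align}\label{res}
\sup_{z\in\mathbb C\setminus\re}\jap{z}^{N(1-\frac1{2m})}\|\jap{x}^{-\gamma}(P-z)^{-N}\Pi\jap{x}^{-\gamma}\|<\infty.
\end{align}
If all inequalities in \eqref{cond} are strict, the weighted operator has locally H\"older continuous extensions to the closed upper and lower half-planes, and these agree at $z=0$.

\noindent$(ii)$ $($Local time decay$)$ If $s>0$ and $a\geq a(s)$, then $\|\mathcal U(t)\|\lesssim\Theta_s(t)$ for $t\geq2$.

\noindent$(iii)$ $($Leading term$)$ Let $\sigma<\infty$ be exact, let $V$ be asymptotically homogeneous, and let $\beta<\min\{s,(s+s_0)/\nu\}$. If $m<\frac12$, assume $a>a(s)$. Then, in operator norm as $t\to+\infty$,
\begin{gather*}
t^\beta\,\mathcal U(t)\longrightarrow c_*\Gamma(\beta)e^{-i\pi\beta/2}\,(\jap{x}^{-s}\varphi,\cdot\,)\,\jap{x}^{-s}\varphi,\\
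c_*=\frac1\mu\int_{\mathbb S^{n-1}}|K_0(\omega)|^2V_0(\omega)^{-\beta}d\omega>0.
\end{gather*}

\noindent$(iv)$ $($Optimality$)$ Let $\sigma$ be exact. Then \eqref{cond} is necessary for \eqref{res}, even if the supremum is restricted to $|z|\leq1$. For all $s>0$ and $a\geq0$,
\begin{align}\label{lower}
\limsup_{t\to\infty}\|\mathcal U(t)\|/\Theta_s(t)>0.
\end{align}
Here $\limsup$ can be replaced by $\liminf$ if $\rho(s)=\min\{s,2s/\nu,(s+s_0)/\nu\}$ or if $V$ is asymptotically homogeneous. The bound in $(ii)$ fails when $0\leq a<a(s)$.
\end{thm}

The exponent of the local decay can be identified without exactness.

\begin{cor}\label{cor}
Let $\sigma_*$ be the supremum of the admissible numbers and $\beta_*=(n+2\sigma_*)/\mu$. For all $f\in C_c^\infty(\re^n)$ and $\beta'<\beta_*$ we have $(f,e^{-itP}\Pi f)=O(t^{-\beta'})$. If $\beta_*<\infty$, there is $f\in C_c^\infty(\re^n)$ for which this fails for every $\beta'>\beta_*$. In particular, the decay is $O(t^{-\infty})$ for all such $f$ if and only if $p_0\in C^\infty(\re^n)$.
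\end{cor}

\begin{rem}
$(1)$ For \eqref{model} with $0<m<1$ we have $\nu<1+\mu/2$, and therefore
\[
\Theta_s(t)=t^{-\min\{s,\,(n+4m)/\mu\}}.
\]
The logarithm does occur for larger $m$. An example is $n=1$, $m=\frac32$, $\mu=1$, $s=\frac{21}4$.

$(2)$ For smooth $p_0$, condition \eqref{cond} reads $\gamma>N-\frac12$, $\gamma\geq\nu N/2$. The range in \cite[Theorem 1.4 $(i)$]{T} is the same without the endpoint $\gamma=\nu N/2$. The rate in $(ii)$ is then $t^{-s\min\{1,2/\nu\}}$, with no loss in the exponent, and with no loss of derivatives at $m=\frac12$.

$(3)$ Theorem 1.4 $(ii)$ in the arXiv version of \cite{T} states the rate $t^{-s'}$ for every $s'<s$. By $(iv)$ this needs correction when $\nu>2$. For instance, the true rate for $\Delta^2+\jap{x}^{-3}$ is $t^{-8s/13}$. The conclusion of \cite{T} for compactly supported cutoffs is not affected.
\end{rem}

\subsection{Propagation and time decay}

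The following picture explains $\rho(s)$; it is not used in the proofs. A particle of small energy $\la$ stays in $|x|\gtrsim R=\la^{-1/\mu}$ and travels with speed about $R^{1-\nu}$. At time $t$ it is at distance about $R+tR^{1-\nu}$.

A datum in $\jap{x}^{-s}L^2$ acquires a component of energy $\la$ in two ways. Its own mass near $|x|=R$ contributes $R^{-s}$, and the tail of $K$ contributes $R^{-s_0}$. Multiplying by the weight at the final position and taking $R=1$ or $R=t^{1/\nu}$ gives the first three exponents. The fourth arises when the wave uses the tail both to leave the origin and to return. This contributes $R^{-2s_0}$ until the phase $e^{-itV}$ begins to oscillate, which happens at $t\sim R^\mu$.

\subsection{Key estimates}

Let $A=\frac12(x\cdot D+D\cdot x)$ and $[u]_L=\|1_{\{|A|\geq L\}}u\|$. The next theorem replaces the Agmon type estimates of \cite{N,T}.

\begin{thm}\label{key}
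Let $\sigma<\infty$ be admissible, $0<\la\leq1$ and $R=\la^{-1/\mu}$.

\noindent$(i)$ For $\zeta\in C_c^\infty(\re)$, $s,M>0$ and $L\geq0$,
\begin{align*}
[\zeta(P/\la)f]_L\lesssim\big(R^{-s_0}\jap{L}^{-M}+(R+LR^{1-\delta})^{-s}\big)\|\jap{x}^sf\|.
\end{align*}

\noindent$(ii)$ For $s>s_0$ there is $\e>0$ such that, for $\zeta\in C_c^\infty((0,\infty))$ and small $\la$,
\begin{align*}
\|\zeta(P/\la)f+(\varphi,f)\zeta(V/\la)K\|\lesssim R^{-s_0-\e}\|\jap{x}^sf\|.
\end{align*}
The estimate is uniform for $\zeta$ in bounded sets. The number $\e$ is bounded below if $\sigma$ is bounded and $s\geq s_0+1$.
\end{thm}

Thus the part which crosses the forbidden region is only polynomially small, but it is concentrated where $A$ is bounded. To use this we apply Mourre theory with $A$ itself, where \cite{N,T} use a semiclassical multiple of $A$.

Combining a dyadic decomposition in energy with the generator of dilations is an idea from \cite{BH}. A parametrix for $P+\la$ is also the starting point of \cite{T}; ours requires no derivatives in $\xi$. Tails of the form $K/V$ for zero energy solutions of non-local equations were found by Kaleta and L\H{o}rinczi \cite{KL} by probabilistic methods. From the abstract theory we use the virial theorem \cite{M1}, the regularity of eigenvectors \cite{MW}, and the minimal velocity estimate \cite{HSS}.

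\subsection{Related problems}

\begin{itemize}
\item We keep the global positivity of $V$. Without it zero may be an eigenvalue, and we do not know the rates in that case.
\item For analytic $p_0$ and $V$ it is natural to ask for the optimal sub-exponential rate, as in \cite{W}.
\item We do not treat dispersive or Strichartz estimates.
\end{itemize}

\subsection{Notation}

The inner product $(\cdot,\cdot)$ of $L^2$ is linear on the right. We write $\|f\|_s=\|\jap{x}^sf\|$ and $L^{2,s}=\jap{x}^{-s}L^2$. The letter $M$ denotes an arbitrarily large number. We put
\[
P_\la=P/\la,\qquad T=(P_\la+1)^{-1},\qquad R=\la^{-1/\mu},\qquad s_1=\min\{s,s_0\}.
\]
Implicit constants never depend on $\la$, $r$, $L$, $t$ or $z$.

Fix a radially nonincreasing $\chi\in C_c^\infty(\{|x|<2\})$ with $\chi=1$ on $|x|\leq1$, and let $Z_r=\chi(x/r)$. For $r\in\D=\{1,2,4,\dots\}$ put $\chi_1=\chi$, $\chi_r=Z_r-Z_{r/2}$ for $r\geq2$, and $\tilde\chi_r=\sum_{r/4\leq r'\leq4r}\chi_{r'}$. The \emph{Fourier kernel} of an operator is its integral kernel after conjugation by the Fourier transform.

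\section{Preliminary}

\subsection{The symbol}

Set $\e_0=\min\{1,2k\}$ and $M_0=\max\{2k,2m\}$.

\begin{lem}
Let $0<e\leq1$, $\kappa=e^{1/2k}$ and $y=|\xi-\eta|/(\kappa+|\eta|)$. Then
\begin{align}\label{elem}
|p_0(\xi)-p_0(\eta)|\lesssim(p_0(\eta)+e)\,y^{\e_0}\jap{y}^{M_0}.
\end{align}
\end{lem}

\begin{proof}
If $y\geq\frac14$, then $|\xi|\leq(1+y)(\kappa+|\eta|)$ gives $p_0(\xi)\lesssim\jap{y}^{M_0}(p_0(\eta)+e)$. Let $y\leq\frac14$. If $|\eta|\geq\kappa$, then $|\xi-\eta|\leq|\eta|/2$, and the mean value theorem gives the bound $Cy\,p_0(\eta)$.

If $|\eta|\leq\kappa$, both points lie in the ball of radius $2\kappa$. There $p_0$ is H\"older continuous of order $\e_0$ with constant $C\kappa^{2k-\e_0}$. For $2k\geq1$ this follows from the gradient bound. For $2k<1$, use the mean value theorem when $|\xi-\eta|\leq|\eta|/2$, and estimate the two terms separately otherwise. Since $|\xi-\eta|\leq2\kappa y$, we obtain \eqref{elem}.
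\end{proof}

\subsection{Functional calculus}

Since $V$ is bounded on every Sobolev space, iteration, duality and interpolation give
\begin{align}\label{sob}
\|\jap{P}^yu\|\sim\|u\|_{H^{2my}}\qquad(y\in\re).
\end{align}
A bounded operator $B$ is called \emph{$A$-smooth} if all $\ad_A^jB$ are bounded. Let $\pi_j=1_{[j,j+1)}(A)$ for $j\in\Z$. Iterating $(|j-l|-2)\|\pi_jB\pi_l\|\leq\|\pi_j(\ad_AB)\pi_l\|$ and using Schur's test, we get
\begin{align}\label{offdiag}
\|1_I(A)B1_J(A)\|\lesssim\jap{\operatorname{dist}(I,J)}^{-M}
\end{align}
for Borel sets $I,J$. The constant involves finitely many of the norms $\|\ad^j_AB\|$.

\begin{lem}\label{smooth}
The operators $T$ and $\zeta(P_\la)$, $\zeta\in C_c^\infty(\re)$, are $A$-smooth uniformly in $\la>0$. For a fixed support of $\zeta$, each bound involves finitely many derivatives of $\zeta$.
\end{lem}

\begin{proof}
The family $e^{-i\vartheta A}Pe^{i\vartheta A}=p_0(e^\vartheta D)+V(e^{-\vartheta}x)$ is smooth in $B(H^{2m},L^2)$. Its derivatives at $\vartheta=0$ are
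\[
P^{(j)}=((\xi\cdot\pa)^jp_0)(D)+(-x\cdot\pa)^jV,
\]
and they satisfy $\pm P^{(j)}\leq C_jP$. Hence the operators $\la^{-1}T^{1/2}P^{(j)}T^{1/2}$ are uniformly bounded. Each $\ad_A^jT$ is a linear combination of products of these operators and $T^{1/2}$, which proves the claim for $T$. Finally $\zeta(P_\la)=F(T)$ with $F\in C_c^\infty(\re)$. Use Fourier inversion and $\|\ad_A^je^{i\tau T}\|\lesssim\jap{\tau}^j$.
\end{proof}

\section{Estimates in the classically forbidden region}

In this section we prove Theorem \ref{key}. Let $\sigma<\infty$, $0<\la\leq1$, $s>0$, $\|f\|_s=1$, and $u_N=T^Nf$.

\subsection{Analysis of the powers of $T$}

For $r\in\D$ put
\[
e_r=\min\{r,R\}^{-\mu},\qquad\kappa_r=e_r^{1/2k},\qquad\theta_r=\la/e_r,\qquad\Lambda_r(\xi)=1+p_0(\xi)/e_r.
\]
Then $V+\la\sim e_r$ on $\supp\chi_r$, and $r\kappa_r\geq r^\delta$.

A family of positive functions $w=(w_r(\xi))_{r\in\D}$, depending on $\la$, is a \emph{weight} if
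\[
w_r(\xi)\leq C\jap{r(\xi-\eta)}^Cw_{r'}(\eta)\qquad(r/4\leq r'\leq4r)
\]
with $C$ independent of $\la$. Sums, products and real powers of weights are weights. Examples are $r$, $\theta_r$, $\jap{\xi}$, $\jap{r\xi}$ and, by \eqref{elem}, $\Lambda_r$. We write $u\prec w$ if $\sup_r\|w_r(D)^{-1}\chi_ru\|\lesssim1$. Define
\[
b_r^{s,N}=r^{-s}\min\{1,r/R\}^{\min\{\mu N,\,s+\mu/4\}}.
\]

\begin{prop}\label{powers}
For every $N\geq0$ and $M$,
\[
u_N\prec w^N,\qquad\text{where}\quad w^N_r(\xi)=b_r^{s,N}\Lambda_r(\xi)^{-N}+b_r^{s_0,N}\jap{r\xi}^{-M}.
\]
\end{prop}

\begin{proof}
The case $N=0$ is clear. Let $N\geq1$, assume the claim for $N-1$, and write $u=u_N$. We first record properties of $b_r=b_r^{s_1,N}$. Since $b_r^{s,N}$ is nonincreasing in $s$, we have $\sup_\xi w^N_r\sim w_r^N(0)\sim b_r$. Directly from the definition, $\theta_r\Lambda_r^{-1}w^{N-1}_r\leq w^N_r$ and
\begin{align}\label{mono}
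r^{-\mu/4}b_r\text{ is nonincreasing},\qquad e_rr^{s_0}b_r\text{ is nondecreasing}.
\end{align}

\emph{Step 1: a local parametrix.} Define $Q_r$ by
\[
\widehat{Q_rv}(\xi)=\int e^{-ix\cdot\xi}q_r(x,\xi)v(x)dx,\qquad q_r(x,\xi)=\frac{\chi_r(x)}{p_0(\xi)+V(x)+\la}.
\]
We have $|\pa_x^\alpha q_r|\lesssim r^{-|\alpha|}(e_r\Lambda_r(\xi))^{-1}$. Hence the Fourier kernel of $Q_r$ satisfies, for every $M'$,
\[
|Q_r(\xi,\eta)|\lesssim(e_r\Lambda_r(\xi))^{-1}r^n\jap{r(\xi-\eta)}^{-M'}.
\]
Moreover $Q_r(P+\la)=\chi_r+S_r$, where $S_r(\xi,\eta)=Q_r(\xi,\eta)(p_0(\eta)-p_0(\xi))$. Put $\e_1=\delta\e_0/2$, so that $\e_1<\sigma-\mu$. By \eqref{elem} and $r\kappa_r+r|\xi|\gtrsim(r\jap{\xi})^\delta$,
\[
|S_r(\xi,\eta)|\lesssim(r\jap{\xi})^{-\e_1}r^n\jap{r(\xi-\eta)}^{-M'}.
\]
Apply the identity for $Q_r(P+\la)$ to $\tilde\chi_ru$ and use $(P+\la)u=\la u_{N-1}$. This gives
\begin{align}\label{paramid}
\chi_ru=\la Q_r\tilde\chi_ru_{N-1}-S_r\tilde\chi_ru-Y_ru,\qquad Y_r=Q_rp_0(D)(1-\tilde\chi_r).
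\end{align}
If $x\in\supp\chi_r$ and $y\in\supp(1-\tilde\chi_r)$, then $|x-y|\gtrsim r+|y|$. So \eqref{Kbound} and integration by parts in $x$ give
\[
|\widehat{Y_ru}(\xi)|\lesssim e_r^{-1}r^n\jap{r\xi}^{-M'}\int(r+|y|)^{-n-\sigma}|u(y)|dy.
\]
Consequently, for every $M'$,
\begin{align}\label{tail}
\|\jap{rD}^{M'}Y_ru\|\lesssim\frac{1}{e_r}\sum_{r'\in\D}\frac{(rr')^{n/2}}{(r+r')^{n+\sigma}}\|\chi_{r'}u\|.
\end{align}

\emph{Step 2: the right side of \eqref{tail}.} Replace $\|\chi_{r'}u\|$ by $b_{r'}$. By \eqref{mono} and $\sigma>\mu$,
\begin{gather*}
e_r^{-1}r^{-s_0}\sum_{r'\leq r}r'^{\,n/2}b_{r'}\leq b_r\sum_{r'}r'^{\,\mu-\sigma}\lesssim b_r,\\
e_r^{-1}r^{n/2}\sum_{r'>r}r'^{\,-s_0}b_{r'}\lesssim r^{\mu-\sigma}b_r\leq b_r.
\end{gather*}
Next replace $\|\chi_{r'}u\|$ by $b_1r'^{\,p}$ with $p\leq\mu/2$. The result is at most a constant times
\[
b_1e_r^{-1}\big(r^{-s_0}+r^{p-\sigma}\log2r\big)\lesssim b_r+b_1r^{p-\e_1},
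\]
again by \eqref{mono}.

\emph{Step 3: iteration.} Taking the inner product of $(P+\la)u=\la u_{N-1}$ with $u$ gives
\[
\|(V+\la)^{1/2}u\|\leq\la\|(V+\la)^{-1/2}u_{N-1}\|\lesssim\sum_re_r^{1/2}b_r\lesssim b_1.
\]
Thus $\|\chi_ru\|\lesssim b_1r^{\mu/2}$, which gives the case $j=0$ of
\begin{align}\label{boot}
u\prec w^N_r+b_1r^{\mu/2}(r\jap{\xi})^{-j\e_1}.
\end{align}
Assume \eqref{boot} for some $j$ and insert it in \eqref{paramid}. By Schur's test, the first term is controlled by the weight $\theta_r\Lambda_r^{-1}w^{N-1}_r\leq w^N_r$, and the second gains the factor $(r\jap{\xi})^{-\e_1}$. For the third use \eqref{tail}, Step 2 with $p=\mu/2-j\e_1$, and the bound $w_r(\xi)\gtrsim w_r(0)\jap{r\xi}^{-C}$, which holds for every weight. This proves \eqref{boot} for $j+1$. Since $w_r^N(\xi)\gtrsim b_1r^{-s_0}\jap{r\xi}^{-C}$, the second term in \eqref{boot} is dominated by the first after finitely many steps.
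\end{proof}

\begin{proof}[Proof of Theorem \ref{key} $(i)$]
We may assume that $M>s$ is an integer. Take $N$ with $\mu N\geq\max\{s,s_0\}+\mu/4$ and $N\min\{2k,2m\}\geq M$. Then $\jap{r\xi}^M\lesssim(r\kappa_r)^M\Lambda_r(\xi)^N$. By Proposition \ref{powers} there are $y_r$ with $\|y_r\|\lesssim1$ and
\[
\chi_ru_N=b_r^{s,N}\tilde\chi_r\Lambda_r(D)^{-N}y_r+b_r^{s_0,N}\tilde\chi_r\jap{rD}^{-M}y_r.
\]
Since $\|A^M\tilde\chi_rv\|\lesssim\|\jap{rD}^Mv\|$, we obtain
\[
[u_N]_L\lesssim\sum_r\Big(b_r^{s,N}\jap{L/(r\kappa_r)}^{-M}+b_r^{s_0,N}\jap{L}^{-M}\Big).
\]
For $r\leq R$ we have $b_r^{s,N}=R^{-s}(r/R)^{\mu/4}$ and $r\kappa_r\leq R^\delta$. For $r\geq R$ we have $b_r^{s,N}=r^{-s}$ and $r\kappa_r=rR^{\delta-1}$. The same formulas hold with $s_0$ in place of $s$. Summing gives the asserted bound for $[u_N]_L$.

Finally $\zeta(P_\la)f=\zeta_N(P_\la)u_N$ with $\zeta_N(y)=(1+y)^N\zeta(y)$. By \eqref{offdiag} and Lemma \ref{smooth},
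\[
[\zeta(P_\la)f]_L\lesssim[u_N]_{L/2}+\jap{L}^{-M}\|u_N\|.
\]
Since $\jap{L}^{-M}R^{-s}\lesssim(R+LR^{1-\delta})^{-s}$, the proof is complete.
\end{proof}

We shall use the following special case, which holds because $\mu<s_0$:
\begin{align}\label{Vzeta}
\|\jap{x}^{-\mu}\zeta(P_\la)\|\lesssim\la\qquad(0<\la\leq1).
\end{align}

\subsection{The Riesz operator and the tail}

\begin{lem}\label{riesz}
There is $\varphi\in\bigcap_{s>n/2+\mu}L^{2,-s}$ such that $(\varphi,Pv)=\int v\,dx$ for $v\in C_c^\infty$, with the following property. If $s>n/2+\mu$ and $0<\e_2<\min\{\mu,s_1-n/2-\mu\}$, then for $j\geq1$
\begin{align}\label{moment}
\|\jap{x}^{\e_2}u_j\|_{L^1}\lesssim\la,\qquad\Big|\la^{-1}\int u_j\,dx-1_{\{j=1\}}(\varphi,f)\Big|\lesssim R^{-\e_2}.
\end{align}
\end{lem}

\begin{proof}
Proposition \ref{powers} gives $\|\chi_ru_j\|\lesssim(r/R)^\mu r^{-s_1}$ for $j\geq1$, and $\|\chi_ru_j\|\lesssim(r/R)^{\mu+\e_2}r^{-s_1}$ for $j\geq2$. This yields the first bound, and $\|u_j\|_{L^1}\lesssim\la R^{-\e_2}$ for $j\geq2$. Now $\pa_\la(\la^{-1}u_1)=-\la^{-2}u_2$. Hence $\la^{-1}u_1=(P+\la)^{-1}f$ converges in $L^1$ as $\la\to0$, with error $O(R^{-\e_2})$. The integral of the limit is a bounded functional on $L^{2,s}$, and this defines $\varphi$.

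If $v\in C_c^\infty$, then $Pv\in L^{2,s}$ for $s<s_0$, and $s_0>n/2+\mu$. Also $(P+\la)^{-1}Pv=v-Tv\to v$ in $L^1$. Thus $(\varphi,Pv)=\int v\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key} $(ii)$]
Let $\e_2=\frac12\min\{1,\mu,2k-\mu,s-s_0\}$, and fix $N$ with $\mu N>2k+s_0$. Put $K_1=(1-\chi)K$ and $\theta(x)=\la/(V(x)+\la)$. For $1\leq j\leq N$, Proposition \ref{powers} with $M\geq M_0$ gives
\[
\|p_0(D)\tilde\chi_ru_j\|\lesssim\theta_r(e_rr^{-s}+r^{-2k-s_0})\lesssim\la r^{-s_0-\e_2}.
\]
For $x\in\supp\chi_r$ and all $y$ we have
\[
|K(x-y)(1-\tilde\chi_r(y))-K_1(x)|\lesssim r^{-n-\sigma}(\jap{y}/r)^{\e_2}.
\]
Indeed, use the mean value theorem if $\jap{y}\leq r/8$, and bound the two terms separately otherwise. Together with \eqref{moment}, this shows
\[
\big\|\chi_r\big(\la^{-1}p_0(D)u_j-1_{\{j=1\}}(\varphi,f)K_1\big)\big\|\lesssim r^{-s_0}(r^{-\e_2}+R^{-\e_2}).
\]
The equation for $u_j$ reads $u_j=\theta(u_{j-1}-\la^{-1}p_0(D)u_j)$. Iterating it and using $0<\theta\leq1$, we find
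\[
\|\chi_r(u_N+(\varphi,f)\theta^NK_1)\|\lesssim r^{-s_0}(r^{-\e_2}+R^{-\e_2}).
\]
For $r\leq R$ the left side is also $O(R^{-s_0}(r/R)^{\mu/4})$, by Proposition \ref{powers}. Summing the smaller of the two bounds over $r$ gives
\begin{align}\label{uNprofile}
\|u_N+(\varphi,f)\theta^NK_1\|\lesssim R^{-s_0-\e},\qquad\e=\frac{\mu\e_2}{4s_0+4\e_2+\mu}.
\end{align}

It remains to apply $\zeta_N(P_\la)$. For bounded non-real $z$, the function $v_z=(V/\la-z)^{-1}\theta^NK_1$ satisfies
\[
|\pa^\alpha v_z|\lesssim|\Im z|^{-1-|\alpha|}\theta^N\jap{x}^{-n-\sigma-|\alpha|}.
\]
Therefore
\[
\|p_0(D)v_z\|\lesssim|\Im z|^{-C}\sum_r\theta_r^Nr^{-2k-s_0}\lesssim|\Im z|^{-C}R^{-2k-s_0}.
\]
We also have $(P_\la-z)^{-1}\theta^NK_1-v_z=-\la^{-1}(P_\la-z)^{-1}p_0(D)v_z$. The Helffer--Sj\"ostrand formula now gives
\[
\|\zeta_N(P_\la)\theta^NK_1-\zeta(V/\la)K_1\|\lesssim R^{-s_0-(2k-\mu)}.
\]
Combine this with \eqref{uNprofile}, and note that $\zeta(V/\la)K_1=\zeta(V/\la)K$ for small $\la$.
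\end{proof}

\section{Proof of the resolvent estimates}

In this section and the next we take $\sigma<\infty$. This loses nothing: if $p_0$ is smooth, a sufficiently large finite $\sigma$ gives the same $\Theta_s$ and makes the last two inequalities in \eqref{cond} strict.

Fix a real $\psi\in C_c^\infty((\frac12,2))$ with $\sum_{\la\in2^\Z}\psi(y/\la)^2=1$ for $y>0$. Fix $0\leq\psi_1\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac12,2]$. From now on, sums over $\la$ run over $2^\Z$, and
\[
f_\la=\psi(P_\la)f,\qquad U_\la(\tau)=e^{-i\tau P_\la}\psi_1(P_\la)\Pi.
\]

\subsection{Mourre inequality}

We quote two abstract results for self-adjoint operators $H$ and $A$.

\begin{itemize}
\item[(a)] (\cite[Theorem 1.6]{MW}) Suppose that $(H+i)^{-1}$ is $A$-smooth and that a Mourre inequality with a compact error holds near an eigenvalue. Then the corresponding eigenvectors belong to $D(A^j)$ for all $j$.
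\item[(b)] (\cite[Theorem 1.1]{HSS}) Suppose that $F(H)$ is $A$-smooth for all $F\in C_c^\infty(\re)$, and that $1_I(H)[H,iA]1_I(H)\geq c'1_I(H)$ on an open interval $I$. Let $\zeta\in C_c^\infty(I)$ and $0<c_0<c'$. Then, uniformly in $y\in\re$ and $\tau\geq0$,
\[
\|1_{\{A<y+c_0\tau\}}e^{-i\tau H}\zeta(H)1_{\{A\geq y\}}\|\lesssim\jap{\tau}^{-M}.
\]
\end{itemize}

\begin{prop}\label{minvel}
The projection $I-\Pi$ has finite rank and is $A$-smooth, and zero is not an eigenvalue of $P$. There is $c_0>0$ such that
\begin{align}\label{mv}
\|1_{\{A<y+c_0\tau\}}U_\la(\tau)1_{\{A\geq y\}}\|\lesssim\jap{\tau}^{-M}\qquad(\la\in2^\Z,\ \tau\geq0,\ y\in\re).
\end{align}
\end{prop}

\begin{proof}
Zero is not an eigenvalue because $V>0$. By the assumptions,
\[
[P,iA]=(\xi\cdot\pa p_0)(D)-x\cdot\pa V\geq2c_1P-C1_{\{|x|\leq R_0\}}
\]
with $c_1>0$. Fix $E>0$, an open interval $I$ with $E\in I\subset[E/2,2E]$, and put $J=1_I(P_\la)$. Then
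\begin{align}\label{mourre}
J[P_\la,iA]J\geq c_1EJ-C\la^{-1}J1_{\{|x|\leq R_0\}}J.
\end{align}
The last term is compact. By \eqref{Vzeta} its norm is $O(\min\{\la,\la^{-1}\})$. The virial theorem \cite{M1} shows that there are no eigenvalues near $0$ or $\infty$, and only finitely many in between, counted with multiplicity. By (a), $\Pi$ is $A$-smooth.

Now let $J=1_I(P_\la\Pi)=1_I(P_\la)\Pi$. Since $\Pi[P(I-\Pi),A]\Pi=0$, inequality \eqref{mourre} holds for this $J$ with $P_\la\Pi$ in place of $P_\la$. The error has norm at most $c_1E/2$ for all but finitely many $\la\in2^\Z$. For the remaining $\la$, the same is true after shrinking $I$, by compactness and because $P\Pi$ has no positive eigenvalue.

Thus $\bigoplus_\la P_\la\Pi$ and $\bigoplus_\la A$ satisfy a strict Mourre inequality near every $E>0$. The smoothness hypothesis of (b) follows from Lemma \ref{smooth} and $F(P_\la\Pi)=F(P_\la)\Pi+F(0)(I-\Pi)$. Apply (b) to these direct sums, with a finite partition of unity on $\supp\psi_1$.
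\end{proof}

The following consequence is in the spirit of Mourre's estimates \cite{M2}.

\begin{lem}\label{blocks}
Let $G(z)=(P_\la-z)^{-1}\psi_1(P_\la)\Pi$. Uniformly in $\la\in2^\Z$ and $z\notin\re$,
\[
\|\pi_jG(z)^N\pi_l\|\lesssim\jap{j-l}^{N-1}.
\]
\end{lem}

\begin{proof}
Taking adjoints, we may assume $\Im z>0$, so that $G=i\int_0^\infty e^{i\tau z}U_\la(\tau)d\tau$. Let $j\leq l$. Then \eqref{mv} gives $\|\pi_jU_\la(\tau)\pi_l\|\lesssim\jap{\tau}^{-M}$. Lemma \ref{smooth} and \eqref{offdiag} give the bound $\jap{\tau}^{C_M}\jap{j-l}^{-M}$. Taking a geometric mean and integrating in $\tau$, we obtain $\|\pi_jG\pi_l\|\lesssim\jap{j-l}^{-M}$ for $j\leq l$.

For $j>l$ write $G=G^*+2i\Im G$. Since $\Im G\geq0$,
\[
\|\pi_jG\pi_l\|\leq\|\pi_lG\pi_j\|+2\|\pi_jG\pi_j\|^{1/2}\|\pi_lG\pi_l\|^{1/2}\lesssim1.
\]
So $\|\pi_jG\pi_l\|$ is bounded by a sequence in $j-l$ which is bounded, and rapidly decreasing at $-\infty$. The $N$-fold convolution of such a sequence is $O(\jap{j-l}^{N-1})$.
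\end{proof}

\subsection{High-frequency estimates}

\begin{lem}\label{high}
Let $s>0$. For $\la\geq1$ put $\kappa=\la^{1/2m}$ and $d_\la(f)=\sup_{L\geq0}\jap{L/\kappa}^s[f_\la]_L$. Then $\sum_{\la\geq1}d_\la(f)^2\lesssim\|f\|_s^2$. If $f\in\mathcal S(\re^n)$, then $d_\la(f)=O(\la^{-\infty})$.
\end{lem}

\begin{proof}
Let $g_r=\chi_r(D)f$ for $r\in\D$. We have
\[
\sum_r\|g_r\|_s^2\lesssim\|f\|_s^2,\qquad\|\jap{A/r}^s\tilde\chi_r(D)\jap{x}^{-s}\|\lesssim1.
\]
For integer $s$ these follow from the Leibniz rule in $\xi$, and in general by interpolation. In particular $[g_r]_L\lesssim\jap{L/r}^{-s}\|g_r\|_s$.

The operators $B=\psi(P_\la)\tilde\chi_r(D)$ are uniformly $A$-smooth. By \eqref{sob}, $\|B\|\lesssim q^M$ for every $M$, where $q=\min\{r/\kappa,\kappa/r\}$. Combining this with \eqref{offdiag} gives $\|1_{\{|A|\geq L\}}B1_{\{|A|<L/2\}}\|\lesssim q^M\jap{L}^{-M}$. Hence
\[
[Bg_r]_L\lesssim q^M\jap{L/r}^{-s}\|g_r\|_s\leq q^{M-s}\jap{L/\kappa}^{-s}\|g_r\|_s.
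\]
Since $f_\la=\sum_rBg_r$, we get $d_\la(f)\lesssim\sum_rq^{M-s}\|g_r\|_s$. Both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{main} $(i)$}

Let $\|f\|_\gamma=\|g\|_\gamma=1$. We have
\[
(g,(P-z)^{-N}\Pi f)=\sum_\la J_\la(z),\qquad J_\la(z)=\la^{-N}(g_\la,G(z/\la)^Nf_\la).
\]
For $p\geq0$ set
\[
\Sigma_p(u)=\sum_j\jap{j}^p\|\pi_ju\|\lesssim\|u\|+\sum_{L\in\D}L^{p+1/2}[u]_L.
\]
Let $p<\gamma-\frac12$. Theorem \ref{key} $(i)$ gives $\Sigma_p(f_\la)\lesssim R^{-s_0}+R^{-\gamma+\delta(p+1/2)}$ for $\la\leq1$. Lemma \ref{high} gives $\Sigma_p(f_\la)\lesssim\la^{(p+1/2)/2m}$ for $\la\geq1$. By Lemma \ref{blocks},
\[
|J_\la(z)|\lesssim\la^{-N}\big(\Sigma_0(g_\la)\Sigma_{N-1}(f_\la)+\Sigma_{N-1}(g_\la)\Sigma_0(f_\la)\big).
\]
Therefore
\begin{align}\label{Jbound}
|J_\la(z)|\lesssim\begin{cases}R^{\mu N-2s_0}+R^{\nu N-\delta/2-\gamma-s_0}+R^{\nu N-2\gamma},&\la\leq1,\\ \la^{-N(1-1/2m)},&\la\geq1.\end{cases}
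\end{align}
By \eqref{cond}, the first line is bounded. We use \eqref{Jbound} for the boundedly many $\la\in[|z|/8,8|z|]$.

For the other $\la$ we have $|y-z|\gtrsim\la+|z|$ on $\supp\psi(y/\la)$. If $|z|\geq1$, these terms sum to $O(|z|^{-N})$ by the spectral theorem. If $|z|\leq1$, their sum is at most a constant times
\[
1+\sum_{\la\leq1}\la^{-N}\|f_\la\|\|g_\la\|\lesssim1+\sum_{\la\leq1}R^{\mu N-2\min\{\gamma,s_0\}}.
\]
This is finite because $2\gamma\geq\nu N>\mu N$ and $N<\beta$. We have proved \eqref{res}.

Suppose that the inequalities in \eqref{cond} are strict. Lemma \ref{blocks} for $N$ and $N+1$ gives
\[
\|\pi_j(G(z)^N-G(z')^N)\pi_l\|\lesssim|z-z'|^\e\jap{j-l}^{N-1+\e}
\]
for $z,z'$ in the same half-plane and $0<\e<1$. For small $\e$, the $\e$-H\"older seminorm of $J_\la$ therefore obeys \eqref{Jbound} with $N+\e$ in place of $N$. These bounds, and \eqref{Jbound} itself, are summable over $\la\leq1$. The terms with $\la>8Z$ sum to a function analytic in $|z|<Z$. This proves the H\"older continuity. Each $J_\la$ is analytic near $z=0$, so the two limits there agree.\qed

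\section{Time decay of the propagator}

\subsection{Upper bounds}

Let $\|f\|_s=\|g\|_s=1$, $t\geq2$ and $\tau=t\la$. Write
\[
(g,\jap{P}^{-a}e^{-itP}\Pi f)=\sum_\la I_\la,\qquad I_\la=\jap{\la}^{-a}(g_\la,U_\la(\tau)B_\la f_\la).
\]
Here $B_\la=\jap{\la}^a\jap{P}^{-a}\psi_1(P_\la)$ is uniformly $A$-smooth. Put $c=c_0/3$. Inserting $1_{\{A\geq-2c\tau\}}+1_{\{A<-2c\tau\}}$ between the two factors, and using \eqref{mv} and \eqref{offdiag}, we find
\[
\|1_{\{|A|<c\tau\}}U_\la(\tau)B_\la1_{\{|A|<c\tau\}}\|\lesssim\jap{\tau}^{-M}.
\]
Thus
\begin{align}\label{Ila}
|I_\la|\lesssim\jap{\la}^{-a}\big(\jap{\tau}^{-M}\|f_\la\|\|g_\la\|+[f_\la]_{c\tau}\|g_\la\|+\|f_\la\|[g_\la]_{c\tau}\big).
\end{align}

\subsection*{High frequencies}
For $\la>1$, Lemma \ref{high} gives $|I_\la|\lesssim\la^{-a}\jap{t\la^{1-1/2m}}^{-s}d_\la(f)d_\la(g)$. Hence
\begin{align}\label{Ihigh}
\sum_{\la>1}|I_\la|\lesssim t^{-s'}\qquad\text{if}\quad 0\leq s'\leq s,\quad a\geq s'\max\{0,\tfrac1{2m}-1\}.
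\end{align}
For a fixed $f\in\mathcal S(\re^n)$, this sum is $O(t^{-s})$ for every $a\geq0$, uniformly in $\|g\|_s=1$.

\subsection*{Low frequencies}
For $\la\leq1$, Theorem \ref{key} $(i)$ gives
\begin{align}\label{Ilow}
|I_\la|\lesssim R^{-2s_1}\jap{t\la}^{-M}+R^{-s_1}(R+tR^{1-\nu})^{-s}.
\end{align}
The first terms sum to $O(t^{-2s_1/\mu})$, and $2s_1/\mu\geq\rho(s)$. The second terms with $R\geq t^{1/\nu}$ sum to $O(t^{-(s+s_1)/\nu})$. Those with $R\leq t^{1/\nu}$ sum to at most
\[
t^{-s}\sum_{1\leq R\leq t^{1/\nu}}R^{(\nu-1)s-s_1},
\]
which is $O(t^{-s}+t^{-(s+s_1)/\nu})$ unless $(\nu-1)s=s_1$. Together with \eqref{Ihigh} for $s'=\rho(s)$, this proves Theorem \ref{main} $(ii)$ outside this borderline case.

\subsection*{The borderline case}
Let $(\nu-1)s=s_1$, so that $\nu>1$. We must improve the estimate of the last two terms of \eqref{Ila} for $R\leq t^{1/\nu}$. The numbers $y_R=tR^{1-\nu}$ form a geometric progression, and $y_R\leq\tau^{1/\delta}$ because $\tau\geq R^\delta$. So Theorem \ref{key} $(i)$ gives $[f_\la]_{c\tau}\lesssim y_R^{-s'}\|f\|_{s'}$ for every $s'>0$. Apply this to each $\chi_rf$ with $s'=s\pm\e$. We get
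\[
[f_\la]_{c\tau}\lesssim y_R^{-s}c_f(y_R),\qquad c_f(y)=\sum_{r\in\D}\min\{r/y,y/r\}^\e r^s\|\chi_rf\|.
\]
By Schur's test, $c_f$ is square summable along any geometric progression of fixed ratio, with norm $O(\|f\|_s)$.

If $s<s_0$, the same argument gives $\|g_\la\|\lesssim R^{-s}c_g(R)$. Hence
\[
\sum_{R\leq t^{1/\nu}}[f_\la]_{c\tau}\|g_\la\|\lesssim t^{-s}\sum_Rc_f(y_R)c_g(R)\lesssim t^{-s}.
\]
If $s\geq s_0$, we use $\|g_\la\|\lesssim R^{-s_0}$. There are $O(\log t)$ terms, so the Cauchy--Schwarz inequality bounds the sum by $Ct^{-s}\sqrt{\log t}$. In this case $s=(s+s_0)/\nu$, so this is $O(\Theta_s(t))$. The remaining term is symmetric, and Theorem \ref{main} $(ii)$ is proved.\qed

\subsection{The leading term}\label{subseclead}

We prove Theorem \ref{main} $(iii)$. Its hypothesis implies $s>s_0$. The high frequencies contribute $o(t^{-\beta})$, by \eqref{Ihigh} with $s'$ slightly larger than $\beta$. So do the second terms in \eqref{Ilow}. The first terms in \eqref{Ilow} with $t\la\notin[C^{-1},C]$ contribute $O(C^{-\beta}t^{-\beta})$.

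Fix $C$ and let $t\la\in[C^{-1},C]$. For large $t$ we may drop $\Pi$. Apply Theorem \ref{key} $(ii)$ to $g$ with $\zeta=\psi$, and to $f$ with $\zeta(y)=\jap{\la y}^{-a}e^{-it\la y}\psi(y)$. Uniformly in $f$ and $g$,
\[
I_\la=(g,\varphi)(\varphi,f)\int e^{-itV}\psi(V/\la)^2|K|^2dx+o(\la^\beta).
\]
Substitute $x=Rr\omega$, pass to the limits $K_0$ and $V_0$, and then substitute $E=\la V_0(\omega)r^{-\mu}$. The integral becomes
\[
c_*\int_0^\infty e^{-itE}\psi(E/\la)^2E^{\beta-1}dE+o(\la^\beta).
\]
The last integrals are $O(\la^\beta\jap{t\la}^{-M})$. Their sum over all $\la\in2^\Z$ is $\Gamma(\beta)e^{-i\pi\beta/2}t^{-\beta}$, as one sees by inserting $e^{-\e E}$ and letting $\e\searrow0$. Let $t\to\infty$ and then $C\to\infty$.\qed

For fixed $f,g\in\mathcal S(\re^n)$, the high frequencies contribute $O(t^{-\infty})$. The same asymptotics of $(g,\jap{P}^{-a}e^{-itP}\Pi f)$ then hold for every $a\geq0$.

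\section{Optimality}

We prove Theorem \ref{main} $(iv)$ and Corollary \ref{cor}. We shall use that $\nu>1$ is equivalent to $2k>1$.

\subsection{Maximal velocity estimates}

\begin{lem}\label{maxvel}
$(i)$ Fix $\la\in2^\Z$ and $f\in\mathcal S(\re^n)$, and let $v=\Pi\psi(P_\la)^2f$. There is $C$ such that $\|Z_{Ct}e^{-itP}v\|\geq\|v\|/2$ for large $t$.

\noindent$(ii)$ Let $\nu>1$ and $\zeta\in C_c^\infty(\re)$. For $0<\la\leq1$ and $r\geq R$,
\[
\|[Z_r,e^{-itP}]\zeta(P_\la)\|\lesssim|t|R^{1-\nu}/r,\qquad\|[Z_r,\zeta(P_\la)]\|\lesssim R^{1-\delta}/r.
\]
\end{lem}

\begin{proof}
The Fourier kernel of $[P,Z_r]$ is
\begin{align}\label{commker}
(2\pi)^{-n}(p_0(\xi)-p_0(\eta))\,r^n\hat\chi(r(\xi-\eta)).
\end{align}

$(i)$ Put $v(t)=e^{-itP}v$ and $X=\psi_1(p_0(D)/\la)$. The estimates for the single term $I_\la$ give $\|v(t)\|_{-s}\lesssim t^{-s}$ for every $s>0$. In particular $v(t)\to0$ weakly. Since $\psi_1(P_\la)-X$ is compact, $\|v(t)-Xv(t)\|\to0$.

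The symbol of $X$ belongs to $C_c^\infty(\re^n\setminus\{0\})$. Hence $\|[P,Z_r]X\|\lesssim1/r$ by \eqref{commker}, and $[V,X]\jap{x}^{1+\mu}$ is bounded. Differentiating $e^{itP}Z_rXv(t)$ gives, for $t\geq t_0\geq2$,
\[
\|Z_rXv(t)\|\geq\|Z_rXv(t_0)\|-C'(t/r+t_0^{-\mu}).
\]
Take $r=Ct$, let $t\to\infty$, and then let $t_0\to\infty$. We obtain $\liminf\|Z_{Ct}v(t)\|\geq\|v\|-C'/C$, which proves $(i)$.

$(ii)$ Use \eqref{elem} with $e=\la$, $\kappa=R^{\delta-1}$ and $\e_0=1$, and its symmetric version. By \eqref{commker} and Schur's test, the operators
\[
[P,Z_r](p_0(D)+\la)^{-1},\qquad(p_0(D)+\la)^{-1/2}[P,Z_r](p_0(D)+\la)^{-1/2}
\]
have norm $O(R^{1-\delta}/r)$. By \eqref{Vzeta}, $\|(p_0(D)+\la)\zeta(P_\la)\|\lesssim\la$. The first claim follows from Duhamel's formula. The second operator bound gives $\|[T,Z_r]\|\lesssim R^{1-\delta}/r$, and we conclude by writing $\zeta(P_\la)=F(T)$ as in Lemma \ref{smooth}.
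\end{proof}

We apply this to two families of states. Fix $h\in C_c^\infty(\{\frac12<|x|<1\})$ with $\|h\|=1$, and put $h_R=R^{-n/2}h(x/R)$. Then $(h_R,Ph_R)\lesssim\la$. Also fix $f^*\in C_c^\infty$ with $(\varphi,f^*)=1$, which is possible by Lemma \ref{riesz}.

\begin{lem}
$(i)$ Let $\nu>1$. For every $\e>0$ there is $C$ such that
\begin{align}\label{packet}
\|(1-Z_{CR})e^{-itP}h_R\|\leq\e\jap{t/R^\nu}\qquad(R\geq1,\ t\in\re).
\end{align}
$(ii)$ Let $\sigma<\infty$ be exact. For small $\la$ we have
\begin{align}\label{size}
\|f^*_\la\|\sim R^{-s_0}.
\end{align}
If also $\nu>1$, there is $C_0$ such that, for small $\la$,
\begin{align}\label{ball}
\|Z_re^{-itP}f^*_\la\|\gtrsim R^{-s_0}\qquad(t\geq R^\nu,\ r=C_0tR^{1-\nu}).
\end{align}
\end{lem}

\begin{proof}
$(i)$ If $0\leq\zeta\leq1$ equals $1$ on a long interval $[0,Y]$, then $\|h_R-\zeta(P_\la)h_R\|\leq\e/4$. Apply Lemma \ref{maxvel} $(ii)$ with $r=CR$, and note that $Z_{CR}h_R=h_R$.

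$(ii)$ The function $\psi(V/\la)$ is supported in $|x|\sim R$, where $|\pa V|\lesssim\la/R$. Along each ray $V$ passes through all values in $[\la/2,2\la]$. So $|\psi(V/\la)|\gtrsim1$ on an interval of length $\sim R$ on each ray, and exactness gives $\|\psi(V/\la)K\|\sim R^{-s_0}$. Theorem \ref{key} $(ii)$ yields \eqref{size}, and also $\|(1-Z_r)f^*_\la\|=o(R^{-s_0})$ if $C_0$ is large. Now \eqref{ball} follows from Lemma \ref{maxvel} $(ii)$ with $\zeta=\psi_1$, after increasing $C_0$.
\end{proof}

\subsection{Lower bounds for the propagator}

Let $\sigma$ be exact, $s>0$ and $a\geq0$. We treat the four exponents in turn, for large $t$. The second and the third matter only when $\nu>1$.

\subsection*{The exponent $s$}
Take $v\neq0$ as in Lemma \ref{maxvel} $(i)$, and $f\in C_c^\infty$ with $\|f-\jap{P}^av\|\leq\|v\|/4$. Then $\|Z_{Ct}\jap{P}^{-a}e^{-itP}\Pi f\|\geq\|v\|/4$. Hence $\|\mathcal U(t)\|\gtrsim t^{-s}$.

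\subsection*{The exponent $2s/\nu$}
Let $\nu>1$ and $R=t^{1/\nu}$. Since $(h_R,Ph_R)\to0$, we have $\|\jap{P}^{-a}\Pi h_R-h_R\|\to0$. By \eqref{packet}, $\|Z_{CR}\jap{P}^{-a}e^{-itP}\Pi h_R\|\geq\frac12$ for a suitable $C$. Hence $\|\mathcal U(t)\|\gtrsim R^{-2s}=t^{-2s/\nu}$.

\subsection*{The exponent $(s+s_0)/\nu$ and the logarithm}
Let $\nu>1$, $\sigma<\infty$ and $u=\jap{P}^{-a}e^{-itP}\Pi f^*$. We claim that
\begin{align}\label{ball2}
\|Z_ru\|\gtrsim R^{-s_0}\qquad(t^{1/2\nu}\leq R\leq t^{1/\nu},\ r=C_0tR^{1-\nu}).
\end{align}
In this range $t\la\geq t^{\delta/\nu}$. Fix $0<\e<\min\{\mu/2\nu,\ \mu\delta/\nu s_0\}$. Write $u=u'+u''$, where $u'$ is the sum of $\psi(P_{\la'})^2u$ over $\la'\leq\la t^\e$. Theorem \ref{key} $(i)$ gives $\|u'\|\lesssim R^{-s_0}t^{\e s_0/\mu}$.

To estimate $u''$, use \eqref{Ilow} and the sentence after \eqref{Ihigh}, with an arbitrarily large weight exponent $s'$. This gives
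\[
\|Z_ru''\|\lesssim r^{s'}\|u''\|_{-s'}\lesssim\big(r^{s'}t^{-M\delta/\nu}+t^{-\e(\nu-1)s'/\mu}\big)\log t+R^{-(\nu-1)s'}.
\]
So $\|Z_ru''\|=O(t^{-\infty})$. By Lemma \ref{maxvel} $(ii)$,
\[
\|Z_ru'\|\geq\|\psi(P_\la)Z_ru'\|\geq\|Z_r\psi(P_\la)u'\|-C(t\la)^{-1}\|u'\|.
\]
The last term is $o(R^{-s_0})$ by the choice of $\e$. Also $\psi(P_\la)u'=e^{-itP}f^*_\la+o(R^{-s_0})$. Thus \eqref{ball} implies \eqref{ball2}.

As $\la$ runs over $2^\Z$, the radii $r$ in \eqref{ball2} form a geometric progression, so $\sum r^{-2s}Z_r^2\lesssim\jap{x}^{-2s}$. Therefore
\[
\|\mathcal U(t)\|^2\gtrsim\|u\|_{-s}^2\gtrsim t^{-2s}\sum_{t^{1/2\nu}\leq R\leq t^{1/\nu}}R^{2((\nu-1)s-s_0)}.
\]
The term with the largest $R$ gives $\|\mathcal U(t)\|\gtrsim t^{-(s+s_0)/\nu}$. If $(\nu-1)s=s_0$, the whole sum gives $\|\mathcal U(t)\|\gtrsim t^{-s}\sqrt{\log t}$.

\subsection*{The exponent $\beta$}
Let $\sigma<\infty$. If $V$ is asymptotically homogeneous, the last paragraph of Subsection \ref{subseclead} gives $\|\mathcal U(t)\|\gtrsim t^{-\beta}$. In general we use the following implication, valid for any $\beta'>0$:
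\begin{align}\label{tauber}
(f^*,\jap{P}^{-a}e^{-itP}\Pi f^*)=o(t^{-\beta'})\quad\Longrightarrow\quad\|f^*_\la\|^2=o(\la^{\beta'})\quad(\la\to0).
\end{align}
To prove it, add to $\psi^2$ a function in $C_c^\infty((-\infty,0))$ so that the sum $\Psi$ has vanishing moments of all orders at most $\beta'$. Then $\Psi(y)=\int\check\Psi(\tau)e^{-i\tau y}d\tau$ with $|\tau|^{-\beta'}\check\Psi\in L^1$. Since $P\geq0$, we have $\psi(P_\la)^2=\int\check\Psi(\tau)e^{-i\tau P/\la}d\tau$, and dominated convergence gives \eqref{tauber}. By \eqref{size} and \eqref{tauber}, $\|\mathcal U(t)\|$ is not $o(t^{-\beta})$.

These four cases prove \eqref{lower} and its versions with $\liminf$.

\subsection*{The loss of derivatives}
Let $m<\frac12$ and $|\xi_0|=t^{1/(1-2m)}$. Put $E_0=p_0(\xi_0)$ and $f=e^{ix\cdot\xi_0}f_0$, where $\hat f_0\in C_c^\infty$ and $\|f_0\|=1$. Then $\|(P-E_0)f\|\lesssim1$, and $\|E_0^{2a}\jap{P}^{-2a}f\|\lesssim1$ by \eqref{sob}. The spectral theorem gives $\|E_0^a\jap{P}^{-a}\Pi f-f\|\to0$.

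By \eqref{elem} for $|\eta|\leq2$, and by the mean value theorem and the growth of $p_0$ for $|\eta|\geq2$,
\[
|p_0(\xi)-p_0(\eta)|\lesssim\jap{\eta}^{2m-1}|\xi-\eta|^{\e_0}\jap{\xi-\eta}^C.
\]
So \eqref{commker}, \eqref{sob} and Duhamel's formula give
\[
\|[Z_r,e^{-itP}]f\|\lesssim r^{-\e_0}t\|f\|_{H^{2m-1}}\lesssim r^{-\e_0}.
\]
Fixing a large $r$, we obtain $\|\mathcal U(t)\|\gtrsim E_0^{-a}\sim t^{-2ma/(1-2m)}$. This is incompatible with the bound $\Theta_s(t)$ if $a<a(s)$.

\subsection{Necessity of the conditions on the weight}

Let $\sigma$ be exact and $W=\jap{x}^{-\gamma}$. Suppose that $W(P-z)^{-N}\Pi W$ is bounded for non-real $|z|\leq1$. Stone's formula and integration by parts give
\begin{align}\label{stone}
\|WF^{(N-1)}(P)\Pi W\|\lesssim\|F\|_{L^1},\qquad F\in C_c^\infty((-1,1)).
\end{align}
Fix $f\in\mathcal S(\re^n)$. By \eqref{stone}, the $L^2$-valued distribution $F\mapsto WF(P)\Pi f$ is given on $(-1,1)$ by a function $\Phi(E)$ with $\Phi^{(N-1)}\in L^\infty$. It vanishes for $E<0$, so $\|\Phi^{(j)}(E)\|\lesssim|E|^{N-1-j}$ for $j\leq N-1$. For $\zeta\in C_c^\infty((\frac12,2))$ and $\la\leq\frac14$, Plancherel's theorem gives
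\begin{align}\label{planch}
\int t^{2N-2}\|We^{-itP}\Pi\zeta(P_\la)f\|^2dt=2\pi\int\|\pa_E^{N-1}(\zeta(E/\la)\Phi(E))\|^2dE\lesssim\la.
\end{align}

\emph{The first condition.} For fixed $\la$, Lemma \ref{maxvel} $(i)$ and \eqref{planch} give $\int_1^\infty t^{2N-2-2\gamma}dt<\infty$. Hence $\gamma>N-\frac12$. When $\nu\leq1$, this implies the second and third conditions.

\emph{The fourth condition.} Let $\sigma<\infty$. Letting $z$ tend to $0$ through the negative axis gives $\sum_\la\la^{-N}\|\Pi f^*_\la\|^2<\infty$. By \eqref{size}, $N<\beta$.

\emph{The third condition.} Let $\sigma<\infty$ and $\nu>1$. Restrict \eqref{planch} to $R^\nu\leq t\leq2R^\nu$ and use \eqref{ball}. We get $R^{\nu(2N-1)-2\gamma-2s_0}\lesssim R^{-\mu}$, that is, $\gamma+s_0\geq\nu N-\delta/2$.

\emph{The second condition.} Let $\nu>1$ and $t_0=R^\nu$. Fix a nonzero $\zeta\in C_c^\infty(\re)$, and a real $F\in C_c^\infty(\re)$ with $F^{(N-1)}=1$ on $\supp\zeta$. Put $v_E=\zeta(t_0(P-E))h_R$. For every bounded $B$,
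\[
\int\|Bv_E\|^2dE=\frac{2\pi}{t_0}\int|\check\zeta(\tau)|^2\|Be^{-i\tau t_0P}h_R\|^2d\tau.
\]
By \eqref{packet}, for every $\e>0$ there is $C$ such that
\[
\int\|(1-Z_{CR})v_E\|^2dE\leq\e^2\int\|v_E\|^2dE.
\]
Fix $0<E_1<\frac12$ with $2E_1$ below all eigenvalues. Since $(h_R,Ph_R)\to0$, at least half of $\int\|v_E\|^2dE$ comes from $|E|\leq E_1$ when $R$ is large. So there is such an $E$ with $\|(1-Z_{CR})v_E\|<2\e\|v_E\|$.

The operator $Q=F^{(N-1)}(t_0(P-E))$ satisfies $Qv_E=v_E$ and $Q=Q\Pi$. By \eqref{stone}, $\|WQW\|\lesssim t_0^{-N}$. For small $\e$ we conclude that
\[
\tfrac12\|v_E\|^2\leq|(Z_{CR}v_E,QZ_{CR}v_E)|\lesssim R^{2\gamma-\nu N}\|v_E\|^2.
\]
Hence $2\gamma\geq\nu N$. This completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Corollary \ref{cor}}

The upper bound follows from \eqref{Ilow} and the sentence after \eqref{Ihigh}, with $s$ large and $\sigma$ close to $\sigma_*$.

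Let $\sigma_*<\infty$, and suppose that $(f^*,e^{-itP}\Pi f^*)=O(t^{-\beta'})$ for some $\beta'>\beta_*$. The proof of \eqref{tauber} did not use exactness, so $\|f^*_\la\|\lesssim R^{-n/2-\sigma'}$ for some $\sigma'>\sigma_*$. Apply Theorem \ref{key} $(ii)$ with an admissible $\sigma$ so close to $\sigma_*$ that $\sigma+\e>\sigma_*$. After decreasing $\sigma'>\sigma_*$, we obtain $\|\psi(V/\la)K\|\lesssim R^{-n/2-\sigma'}$.

Summing the squares over $\la\sim r^{-\mu}$, we see that $K(r\,\cdot)$ is $O(r^{-n-\sigma'})$ in $L^2(\{\frac12<|x|<4\})$. All its derivatives are $O(r^{-n-2k})$ on this set. By interpolation and Sobolev's inequality, every number in $[2k,\sigma')$ is admissible. This contradicts the definition of $\sigma_*$.\qed

\end{document}
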